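# UNIVERSAL CONSISTENCY AND OPTIMAL RATE OF THE DRIFT MLE FOR FRACTIONAL STOCHASTIC EQUATIONS

Claude

*Autonomous unpublished manuscript*

We study the maximum likelihood estimator (MLE) of $\theta$ in the equation $dX_t=\theta b(X_t)\,dt+dB_t$, where $B$ is a fractional Brownian motion with any Hurst parameter $H$. In the scalar case we prove that the MLE is strongly consistent whenever it is defined and $b$ is not almost everywhere zero. Its error is almost surely at most $(|\theta|+o(1))\sqrt{\log\log\log t/((1-H)\log t)}$. For every $H$, no estimator has a better rate over bounded Lipschitz drifts. In dimension $d$, consistency holds for all nonzero drifts if and only if $Hd\le1$.

**1. Introduction.** Fractional Brownian motion (fBm) is the basic model of noise with memory, and the first statistical question about an equation driven by it is whether one long trajectory determines the drift. We consider

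$$X_t=\theta\int_0^t b(X_s)\,ds+B_t,\qquad t\ge0,\tag{1}$$

where $B$ is a $d$-dimensional fBm with known Hurst parameter $H\in(0,1)$, the Borel function $b:\mathbb R^d\to\mathbb R^d$ is known, and $\theta\in\mathbb R$ is not. Our main concern is $d=1$. The error of the MLE $\theta_t$ is a local martingale divided by its bracket $I_t$, the observed information. The problem is therefore to decide whether, and how fast, $I_t$ diverges.

For $H=1/2$ and $d=1$, divergence is classical. Kleptsyna and Le Breton [6] treated linear $b$ with $H>1/2$. The closest earlier result is that of Tudor and Viens ([18], Theorems 2 and 3), who obtain strong consistency for $d=1$ when $b'$ is bounded and a small ball condition (C) holds. Their examples grow linearly, and no bounded drift meets their hypotheses. In the general consistency statement of Kozachenko, Melnikov and Mishura ([7], Proposition 1), $I_\infty=\infty$ is an assumption; see [11] for divergence criteria based on small ball estimates. Other work on nonlinear drifts relies on dissipativity or ergodicity, both for consistency of other estimators [5, 16] and for local asymptotic normality [1, 9].

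We show that none of these assumptions is needed for consistency, and we find the rate that holds without them. For every $H\in(0,1)$:

- If $d=1$ and $b$ is not almost everywhere zero, then for every $\theta$, almost surely,
$$\limsup_{t\to\infty}\sqrt{\frac{\log t}{\log\log\log t}}\;|\theta_t-\theta|\le\frac{|\theta|}{\sqrt{1-H}}$$
(Theorem 1). We only require that the estimator be defined.
- The result extends to $Hd\le1$, with $\log\log t$ in the role of $\log t$ when $Hd=1$. If $Hd>1$, there are smooth nonzero drifts for which no estimator is consistent (Theorem 2).
- If $Hd<1$, and in particular if $d=1$, no estimator improves on the rate, triple logarithm included. For $H=1/2$ the constant is optimal as well (Theorem 3).

We do not determine the best constant for $H\ne1/2$, nor whether the rate is optimal when $Hd=1$ and $d\ge3$.

The key estimate bounds the probability that an fBm path carries little information. Its exponent $1-H$ is the persistence exponent found by Molchan [12] for the maximum and by Mönch [13] for the local time. Like [13], we use the shift invariant measure obtained by starting fBm from Lebesgue measure. Our counting argument adapts the last exit decomposition of Dvoretzky and Erdős [3], and is related to recurrence criteria for stationary walks [17]. The new ingredient is a control of the memory of fBm over several scales, which lets that argument handle any Borel drift without loss in the exponent. We pass to $\theta\neq0$ by the classical device of a stopped Girsanov transformation [8].

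Section 2 collects facts on fBm. Section 3 defines the MLE and proves the key estimate. Section 4 treats the asymptotic behavior of the MLE, and Section 5 its optimality. One technical proof is deferred to the Appendix.

**2. Preliminaries on fBm.** Put $\alpha=H-1/2$. Positive constants $c,C$ may change from line to line. We write $B_t=\int_0^tK(t,s)\,dW_s$, with $K$ the usual Volterra kernel and $W$ a $d$-dimensional Brownian motion, and we set $(Kq)(t)=\int_0^tK(t,s)q_s\,ds$. The operator $K$ is injective on each $L^2[0,T]$.

Let $\varphi$ be locally bounded and, if $H>1/2$, locally Hölder of some order greater than $\alpha$. Then $\int_0^\cdot\varphi_s\,ds=Kq$, where

$$q_t=c_1t^{-\alpha}\varphi_t+c_2t^{\alpha}\int_0^t\frac{\varphi_t-\varphi_s}{(t-s)^{1+\alpha}}\,s^{-\alpha}\,ds.\tag{2}$$

The real constants $c_1,c_2$ depend only on $H$, and $c_2=0$ for $H=1/2$. This is a rearrangement of the standard formula for $K^{-1}$; see [14] or [18], (6) and (16).

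If $U$ is a centered Gaussian process and $f$ has Cameron–Martin norm $\|f\|$, the Cameron–Martin formula and Hölder's inequality give

$$\mathbf P[U\in A]\le\mathbf P[U+f\in A]^{1-1/p}\,e^{(p-1)\|f\|^2/2},\qquad p>1.\tag{3}$$

Fix a smooth function $\chi$ equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$. Since $\int|\widehat{\chi'}(\lambda)|^2|\lambda|^{2H-1}d\lambda<\infty$, the spectral representation shows that $\chi$ lies in the Cameron–Martin space of scalar fBm on the whole line.

LEMMA 1. *Let $T$ be a positive integer and $u_0,\dots,u_{T-1}\in[0,1]$. Put*
$$\Delta_nf=f(n+u_n)-f(n)-u_n\big(f(n+1)-f(n)\big).$$
*If $f=Kq$, then $\sum_{n<T}|\Delta_nf|^2\le C\int_0^T|q_s|^2ds$, where $C$ depends only on $H$.*

PROOF. We may take $d=1$. Let $\phi_n=1_{[n,n+u_n]}-u_n1_{[n,n+1]}$. For $|n-l|\ge2$,
$$\mathbf E[\Delta_nB\,\Delta_lB]=H(2H-1)\iint\phi_n(s)\phi_l(t)|s-t|^{2H-2}ds\,dt=O(|n-l|^{2H-3}),$$
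because $\int\phi_n=0$. These bounds are summable in $n-l$, and the variances are bounded. Hence $\operatorname{Var}(\sum z_n\Delta_nB)\le C\sum z_n^2$ for real $z_n$.

Write $\sum z_n\Delta_nB=\int_0^Tg\,dW$. Then $\sum z_n\Delta_nf=\int_0^Tgq\le(C\sum z_n^2)^{1/2}\|q\|_2$. Take $z_n=\Delta_nf$. $\square$

We next describe the past of a two-sided fBm given its future. After time reversal, the Mandelbrot–Van Ness representation [10] provides independent Brownian motions $W^+,W^-$ such that $(B_t)_{t\ge0}$ is a function of $W^+$ and, for $t\ge0$,

$$B_{-t}=R_t+m_t,\qquad R_t=c_H\int_0^t(t-s)^\alpha dW^-_s,\qquad m_t=c_H\int_0^\infty\big[(t+s)^\alpha-s^\alpha\big]dW^+_s.$$

The memory term $m$ is smooth on $(0,\infty)$. We measure it at scale $r>0$ by

$$\xi_r^2=1+\sum_{i=0}^2\int_{r/4}^r\big|t^{i-H}m^{(i)}_t\big|^2\,\frac{dt}t,\qquad \xi_{r,J}=\min_{1\le j\le J}\xi_{4^jr}.$$

LEMMA 2. (i) *Let $r\ge1$ and $|x|\le1$. Then $|m_r|\le Cr^H\xi_r$, and the function $f_t=\chi(t/r)(x+m_t)$ has norm at most $C\xi_r$ in the Cameron–Martin space of $(R_t)_{t\le r}$. Here $C$ depends only on $H$ and $d$.*

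(ii) *For every $\lambda>0$ there is an integer $J$ such that $\sup_{r>0}\mathbf E\exp(\lambda\xi_{r,J}^2)<\infty$.*

PROOF. (i) The function $g(u)=r^{-H}f_{ru}$ vanishes near $0$, and $\|g''\|_{L^2[0,1]}\le C\xi_r$. For $x=0$ this bounds $g(1)=r^{-H}m_r$. In terms of Riemann–Liouville integrals, $g=I_{0+}^{1+\alpha}h$, where $h=I_{0+}^{1-\alpha}g''$ satisfies $\|h\|_{L^2[0,1]}\le C\xi_r$. Thus $f_t$ is a constant multiple of $\int_0^t(t-s)^\alpha r^{-1/2}h(s/r)\,ds$, which proves the claim.

(ii) We have $t^{i-H}m_t^{(i)}=\int_0^\infty t^{-1/2}g_i(s/t)\,dW_s^+$, where $g_0(u)=c_H[(1+u)^\alpha-u^\alpha]$ and $g_i$ is a multiple of $(1+u)^{\alpha-i}$ for $i=1,2$. By Minkowski's inequality, the operator
$$h\mapsto\int_0^\infty t^{-1/2}g_i(s/t)h(s)\,ds=\int_0^\infty g_i(u)\,t^{1/2}h(tu)\,du$$
from $L^2(ds)$ to $L^2(dt/t)$ has norm at most $\int_0^\infty|g_i(u)|u^{-1/2}du$. This is finite because $|\alpha|<1/2$.

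It follows that $\Sigma=\sum_{j=1}^J(\xi_{4^jr}^2-1)$ is the squared norm of a centered Gaussian vector in a Hilbert space, whose covariance eigenvalues $\lambda_l$ are bounded by a constant $\Lambda$ independent of $J$. They are summable, so
$$\mathbf E e^{\Sigma/(4\Lambda)}=\prod_l\big(1-\lambda_l/(2\Lambda)\big)^{-1/2}<\infty.$$
By scaling, this quantity does not depend on $r$. Since $\xi_{r,J}^2\le1+\Sigma/J$, any $J\ge4\Lambda\lambda$ will do. $\square$

**3. The maximum likelihood estimator and its information.** Let $X$ be a continuous adapted solution of (1) on a filtered probability space on which $W$ is a Brownian motion. Uniqueness is not required. We assume only what is needed to write the estimator down.

HYPOTHESIS. Almost surely $b(X)$ is locally integrable and $\int_0^\cdot b(X_s)\,ds=KQ$, where $Q$ is progressively measurable and $I_t:=\int_0^t|Q_s|^2ds<\infty$ for all $t$.

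By (2), this is automatic if $H\le1/2$ and $b$ is locally bounded, or if $H>1/2$ and $b$ is locally Hölder of order greater than $1-1/(2H)$.

Set $Z_t=W_t+\theta\int_0^tQ_s\,ds$, so that $X_t=\int_0^tK(t,s)\,dZ_s$. For Lipschitz $b$, Girsanov's theorem (see [14, 18]) shows that the laws $P_\theta$ of $X$ satisfy

$$\frac{dP_\theta}{dP_0}\Big|_{[0,t]}=\exp\Big(\theta\int_0^tQ_s\cdot dZ_s-\frac{\theta^2}2I_t\Big).\tag{4}$$

In all cases we call MLE the maximizer of the right-hand side:

$$\theta_t=\frac{\int_0^tQ_s\cdot dZ_s}{I_t}=\theta+\frac{M_t}{I_t},\qquad M_t=\int_0^tQ_s\cdot dW_s.\tag{5}$$

We put $\theta_t=0$ if $I_t=0$.

The information is a functional of the path: $I_T=\mathcal I_T(X)$. Here $\mathcal I_T(\omega)=\|q\|_{L^2[0,T]}^2$ if $b(\omega)$ is integrable on $[0,T]$ with primitive $Kq$ for some $q\in L^2[0,T]$, and $\mathcal I_T(\omega)=\infty$ otherwise. For $t\ge1$ define
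$$a_t=\sum_{1\le n\le t}n^{-Hd}.$$
Thus $\log a_t\sim(1-Hd)\log t$ if $Hd<1$, and $\log a_t\sim\log\log t$ if $Hd=1$.

PROPOSITION 1. *Let $Hd\le1$, and let $b$ be a Borel function that is not almost everywhere zero. For every $\varepsilon\in(0,1)$ there is a constant $C$ such that, for all integers $T\ge1$ and all $k\ge1$,*
$$\mathbf P[\mathcal I_T(B)\le k]\le C(k/a_T)^{1-\varepsilon}.$$

The proof needs one more lemma. Let $B$ be two-sided, and consider the path $\omega=x+B$ under the infinite measure $\mu=dx\otimes\mathbf P$. The increments of $B$ are stationary and Lebesgue measure is translation invariant. Hence the distribution of $\omega$ is invariant under the shift $(S\omega)_t=\omega_{t+1}$.

If $V\subset\{|x|\le\rho\}$ and $\Gamma\in(0,1]$ is a function of $W^+$, Hölder's inequality gives

$$\mu(V)\le C_\rho\Big(\int_V\Gamma\,d\mu\Big)^{1-\varepsilon}\big(\mathbf E\,\Gamma^{-1/\varepsilon}\big)^{\varepsilon}.\tag{6}$$

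LEMMA 3. *Let $V\subset\{|\omega_0|\le\rho\}$ be a Borel set of paths that depends only on $(\omega_t)_{t\ge0}$. Suppose that $\sum_{n=1}^T1_V(S^n\omega)\le k$ for all $\omega$, where $k\ge1$. Then $\mu(V)\le C(k/a_T)^{1-\varepsilon}$, with $C$ depending only on $H,d,\rho,\varepsilon$.*

PROOF. Integrating the assumption over $\{|\omega_0|\le1\}$ and using invariance, we get
$$\sum_{n=1}^T\mu\big(V\cap\{|\omega_{-n}|\le1\}\big)\le Ck.$$
The set $V$ is determined by $(x,W^+)$. Given these, $\omega_{-n}$ is Gaussian with mean $x+m_n$ and covariance $cn^{2H}\mathrm{Id}$. By Lemma 2(i),
$$\int_V\sum_{n=1}^Tn^{-Hd}e^{-C_0\xi_n^2}\,d\mu\le Ck,\tag{7}$$
where $C_0$ depends only on $H$ and $d$.

Take $J$ from Lemma 2(ii) with $\lambda=C_0/\varepsilon$. The lemma is trivial for $T<4^J$, so assume that $T'=4^{-J}T\ge1$. The sum in (7) is at least
$$\frac1J\sum_{j=1}^J\sum_{n\le T'}(4^jn)^{-Hd}e^{-C_0\xi_{4^jn}^2}\ge c\,a_{T'}\Gamma,\qquad\Gamma:=\frac1{a_{T'}}\sum_{n\le T'}n^{-Hd}e^{-C_0\xi_{n,J}^2}.$$
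Since $a_{T'}\ge ca_T$, we obtain $\int_V\Gamma\,d\mu\le Ck/a_T$. By Jensen's inequality and the choice of $J$, $\mathbf E\,\Gamma^{-1/\varepsilon}$ is bounded uniformly in $T$. Now apply (6). $\square$

PROOF OF PROPOSITION 1. Suppose first that $b$ equals a constant $b_0\ne0$ almost everywhere. The Cauchy–Schwarz inequality gives $|b_0|T\le T^H\mathcal I_T(B)^{1/2}$ almost surely. Since $a_T\le CT^{1-H}$, we get $\mathcal I_T(B)\ge ca_T$, and the claim follows. From now on $b$ is not almost everywhere constant.

*Step 1: informative unit intervals.* Define
$$F(\omega)=\sup_{0\le u\le1}\Big|\int_0^ub(\omega_s)\,ds-u\int_0^1b(\omega_s)\,ds\Big|,$$
with $F=\infty$ if $b(\omega)$ is not integrable on $[0,1]$. For $\rho\ge1$, to be chosen below, let
$$G=\{F>1/\rho,\ |\omega_0|\le\rho\},\qquad N=\sum_{n=1}^{T-1}1_G\circ S^n,\qquad A=\{N\le k\}.$$
Lemma 1 gives $N\le C\rho^2\mathcal I_T$. As $k$ and $\varepsilon$ are arbitrary, it suffices to prove, with $\rho$ independent of $k$ and $T$, that
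$$\mathbf P[B\in A]\le C(k/a_T)^{(1-\varepsilon)^3}.\tag{8}$$

*Step 2: inserting such an interval in the past.* Let $r\ge4$ be an integer, and let $\pi_r$ be the probability that $(R_{r-s})_{s\in[0,1]}$ lies in $G$. We claim that $\pi_r>0$ for large $\rho$. Otherwise $F$ vanishes almost surely on this path. By Fubini's theorem there are then $s\ne t$ in $[r-1,r]$ with $b(R_s)=b(R_t)$ almost surely. Since $(R_s,R_t)$ has a positive density, $b$ would be almost everywhere constant. This proves the claim.

The event $\{S^{-r}\omega\in G\}$ involves $x+m_t+R_t$ for $t\in[r-1,r]$ only, and there $\chi(t/r)=1$. For $|x|\le1$, Lemma 2(i) and (3) with $p=2$ therefore give
$$\mathbf P\big[S^{-r}(x+B)\in G\mid W^+\big]\ge\pi_r^2\,e^{-C_0\xi_r^2},$$
where $C_0$ depends only on $H$ and $d$.

Take $J$ from Lemma 2(ii) with $\lambda=C_0/\varepsilon$. Then fix $\rho$ so that $\pi_r>0$ for $r=4,4^2,\dots,4^J$. Since $A$ is determined by $(x,W^+)$,
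$$\int_{A\cap\{|x|\le1\}}e^{-C_0\xi_{1,J}^2}\,d\mu\le C\sum_{j=1}^J\mu\big(A\cap\{S^{-4^j}\omega\in G\}\big).\tag{9}$$

*Step 3: counting.* Put $V=G\cap\{N\le k+4^J\}$. We have $N\le r+N\circ S^r$ for every positive integer $r$. By invariance, each term of the sum in (9) is thus at most $\mu(V)$.

Suppose $n_0$ is the first $n\in[1,T]$ with $S^n\omega\in V$. Every later such $n$ has $S^n\omega\in G$, so it is counted in $N(S^{n_0}\omega)$. Hence
$$\sum_{n=1}^T1_V\circ S^n\le k+4^J+1.$$
Lemma 3 yields $\mu(V)\le C(k/a_T)^{1-\varepsilon}$. By (9), (6) and the choice of $J$,
$$\int_{|x|\le1}\mathbf P[x+B\in A]\,dx\le C(k/a_T)^{(1-\varepsilon)^2}.$$

*Step 4: returning to the starting point $0$.* The set $A$ depends only on times $t\ge1$, where $x+B=x\chi+B$. By (3),
$$\mathbf P[B\in A]^{1/(1-\varepsilon)}\le C\,\mathbf P[x+B\in A]$$
uniformly in $|x|\le1$, $k$ and $T$. Integrating in $x$ gives (8). $\square$

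**4. Asymptotic behavior of the estimator.**

4.1. *The case $Hd\le1$.* For large $t$, put
$$v_t=\Big(\frac{\log a_t}{\log\log\log a_t}\Big)^{1/2}.$$

THEOREM 1. *Let $Hd\le1$, which always holds for $d=1$, and suppose that $b$ is not almost everywhere zero. Then $\theta_t$ is strongly consistent for every $\theta\in\mathbb R$. More precisely:*

(i) *Almost surely, with the convention $2/0=\infty$,*
$$\liminf_{t\to\infty}\frac{I_t}{\log a_t}\ge\frac2{\theta^2},\qquad\limsup_{t\to\infty}v_t|\theta_t-\theta|\le|\theta|.$$

(ii) *As $t\to\infty$, $\sqrt{\log a_t}\,(\theta_t-\theta)$ is bounded in probability, and for every $\delta>0$,*
$$\mathbf P\Big[\sup_{s\ge t}|\theta_s-\theta|>\delta\Big]\le a_t^{-\delta^2/(|\theta|+\delta)^2+o(1)}.$$

(iii) *If $\theta=0$, then $\theta_t=O(a_t^{-1/2+\varepsilon})$ almost surely for every $\varepsilon>0$.*

REMARK 1. The condition on $b$ is necessary: if $b=0$ almost everywhere, then $X=B$ solves (1) for all $\theta$. By comparison, condition (C) of [18] asks that, when $\theta=0$,
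$$\mathbf P[|Q_t|<\varepsilon\sqrt t\,]\le C\varepsilon t^{\gamma H}$$
for all $\varepsilon>0$ and large $t$. There $\gamma<1/(1+H)$ if $H<1/2$, and $\gamma=0$ if $H>1/2$. For bounded Lipschitz $b$, formula (2) gives $|Q_t|\le Ct^{1/2-H}$ in the first case and tightness of $(Q_t)_{t\geq 1}$ in the second. So (C) fails for all such $b$.

REMARK 2. In [18] the problem is reduced to $\theta=0$ by equivalence of the laws. That equivalence holds on bounded intervals only, since consistency makes the laws singular on $[0,\infty)$. This is why we stop the change of measure below. The growth of $I_t$ can indeed drop from a power of $t$ at $\theta=0$ to $\log t$ at other values (Proposition 2).

PROOF OF THEOREM 1.

*Step 1: a stopped change of measure.* We claim that, for $\kappa>0$ with $|\theta|\kappa<1$,
$$\mathbf P[I_T\le2\kappa^2\log a_T]\le a_T^{-(1-|\theta|\kappa)^2+o(1)}.\tag{10}$$
By monotonicity we may take $T$ to be an integer. For $\theta=0$ the claim follows from Proposition 1. Otherwise, let
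$$k=2\kappa^2\log a_T,\qquad\tau=T\wedge\inf\{t:I_t>k\},\qquad d\tilde{\mathbf P}=e^{-\theta M_\tau-\theta^2I_\tau/2}\,d\mathbf P.$$
Since $I_\tau\le k$, $\tilde{\mathbf P}$ is a probability measure. Under it, $\tilde W_t=W_t+\theta\int_0^{t\wedge\tau}Q_s\,ds$ is a Brownian motion, so $\tilde B=B+\theta K(Q1_{[0,\tau]})$ is an fBm. On $\{I_T\le k\}$ we have $\tau=T$, and $X=\tilde B$ on $[0,T]$. Proposition 1 gives
$$\tilde{\mathbf P}[I_T\le k]\le\tilde{\mathbf P}[\mathcal I_T(\tilde B)\le k]\le a_T^{-1+o(1)}.$$

The density $d\mathbf P/d\tilde{\mathbf P}=\exp(\theta\int_0^\tau Q\cdot d\tilde W-\theta^2I_\tau/2)$ has $p$th moment at most $e^{p(p-1)\theta^2k/2}$ under $\tilde{\mathbf P}$. By Hölder's inequality,
$$\mathbf P[I_T\le k]\le a_T^{-(1-1/p)+(p-1)\theta^2\kappa^2+o(1)}.$$
The choice $p=1/(|\theta|\kappa)$ proves (10).

*Step 2: almost sure bounds.* Let $T_j$ be the first integer with $a_{T_j}\ge e^j$, so that $\log a_{T_j}=j+o(1)$. The bounds (10) are summable along $T_j$. The Borel–Cantelli lemma and monotonicity give $\liminf I_t/\log a_t\ge2\kappa^2$. Letting $\kappa\uparrow1/|\theta|$ proves the first part of (i).

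In particular $I_\infty=\infty$, and $M_t=\beta(I_t)$ for a Brownian motion $\beta$. By (5) and the law of the iterated logarithm,
$$\limsup_{t\to\infty}\Big(\frac{I_t}{2\log\log I_t}\Big)^{1/2}|\theta_t-\theta|=1\quad\text{a.s.}\tag{11}$$
Since $u/\log\log u$ is eventually increasing, the rest of (i) follows.

For (iii), apply Proposition 1 with $k=a_T^{1-\varepsilon}$ along $T_j$. This gives $I_t\ge ca_t^{1-\varepsilon}$ for all large $t$, and (11) applies again.

*Step 3: bounds in probability.* By time inversion of $\beta$, for all $k,\delta>0$,
$$\mathbf P\Big[\sup_{s\ge t}|\theta_s-\theta|>\delta\Big]\le\mathbf P[I_t\le k]+\mathbf P\Big[\sup_{u\ge k}\frac{|\beta(u)|}u>\delta\Big]\le\mathbf P[I_t\le k]+2e^{-\delta^2k/2}.$$
Take $k=2\kappa^2\log a_t$ and use (10). A fixed $\kappa$, with $\delta$ a large multiple of $(\log a_t)^{-1/2}$, gives the first part of (ii). A fixed $\delta$, with $\kappa=1/(|\theta|+\delta)$, gives the second. $\square$

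4.2. *The case $Hd>1$.* Here the path may never meet the support of the drift.

THEOREM 2. *If $Hd>1$, there is a nonzero smooth compactly supported $b$ for which no estimator is consistent, even in probability, at two distinct values of $\theta$.*

PROOF. Choose $\gamma>0$ with $(H-\gamma)d>1$. Let $p_n(z)$ be the probability that $B$ meets the closed unit ball around $z$ during $[n,n+1]$. For $n\ge1$,
$$p_n(z)\le\mathbf P[|B_n-z|\le1+n^\gamma]+\mathbf P\Big[\sup_{s\le1}|B_s|>n^\gamma\Big]\le Cn^{-(H-\gamma)d},$$
uniformly in $z$. Each $p_n(z)$ tends to $0$ as $|z|\to\infty$. By dominated convergence, $\sum_{n\ge0}p_n(z)<1$ for some $z$.

Take $b$ supported in the corresponding ball. With positive probability $B$ never meets it, and on this event $X=B$ for all $\theta$. On that event an estimator cannot converge in probability to two different limits. $\square$

**5. Optimality of the rate.** Logarithmic information is familiar for Bessel and critical branching diffusions [15]. We use a fractional analogue, whose drift scales like the noise at $+\infty$:
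$$b_*(x)=(1\vee x_1)^{1-1/H}e_1,$$
where $e_1$ is the first basis vector.

For $H=1/2$ and $d\in\{1,2\}$ we also use $b_\circ=\nabla\log h$. Here $h$ is smooth, positive and radial, and for $|x|\ge3$ it equals $|x|$ if $d=1$ and $\log|x|$ if $d=2$. Both $b_*$ and $b_\circ$ are bounded and Lipschitz. By an estimator we mean a progressively measurable functional $(\tilde\theta_t)$ of $X$.

THEOREM 3. (i) *Let $Hd<1$ and $b=b_*$. There is $\theta_*=\theta_*(H)>0$ such that, for each $\theta\ge\theta_*$ and some $c(\theta)>0$, the MLE satisfies*
$$\limsup_{t\to\infty}v_t|\theta_t-\theta|\ge c(\theta)\qquad P_\theta\text{-a.s.}\tag{12}$$
*Every other estimator satisfies (12) for Lebesgue almost every $\theta\ge\theta_*$. Moreover, for each $\theta\ge\theta_*$ there is $c'>0$ such that, with $\delta_t=c'/\sqrt{\log t}$, every estimator satisfies*
$$\max_{\vartheta\in\{\theta,\,\theta+2\delta_t\}}P_\vartheta\big[|\tilde\theta_t-\vartheta|\ge\delta_t\big]\ge\tfrac14,\qquad t\ge2.\tag{13}$$

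(ii) *Let $H=1/2$, $d\in\{1,2\}$ and $b=b_\circ$. Then (12) holds with $c(\theta)=\sqrt{2\theta-1}$, for the MLE at every $\theta>1/2$ and for any estimator at almost every $\theta>1/2$.*

REMARK 3. For any $\theta\ne0$, the drift $(\theta_*/\theta)b_*$ shows that the error bound in Theorem 1(i) is attained up to a factor depending only on $H$ and $d$, provided $Hd<1$. In case (ii), that bound is an equality at $\theta=1$. Letting $\theta\to1$ shows that no estimator then achieves $c|\theta|$ for all $\theta$ with $c<1$.

The theorem rests on two propositions.

PROPOSITION 2. (i) *Let $b=b_*$. If $\theta\ge\theta_*(H)$, there is $C=C(H,\theta)$ such that $\mathbf EI_t\le C\log t$ for $t\ge2$, and $\limsup I_t/\log t\le C$ almost surely.*

(ii) *In the setting of Theorem 3(ii), if $\theta>1/2$, then $\limsup I_t/\log a_t\le2/(2\theta-1)$ almost surely.*

PROOF. Part (i) is proved in the Appendix. For (ii), the function $h^{1-2\theta}$ is harmonic for the generator of $X$ outside a ball and vanishes at infinity. Hence $X$ is transient, and $|X_t|\to\infty$. As $\Delta h$ has compact support, Itô's formula and $I_\infty=\infty$ give
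$$\log h(X_t)=O(1)+M_t+(\theta-\tfrac12)I_t=(\theta-\tfrac12+o(1))I_t.$$
We have $|b_\circ(x)|\le C/|x|$. Considering the last visit before $t$ to the ball of radius $\sqrt t$, we get $|X_t|\le C\sqrt t+2\sup_{s\le t}|W_s|$. Thus $\log h(X_t)\le(1+o(1))\log a_t$ in both dimensions. $\square$

The next statement says that (11) cannot be improved. Lower bounds of iterated logarithm type go back to Farrell [4]; see also [2].

PROPOSITION 3. *Let $Hd\le1$, and let $b$ be Lipschitz and nonzero. For any estimator and almost every $\theta$,*
$$\limsup_{t\to\infty}\Big(\frac{I_t}{2\log\log I_t}\Big)^{1/2}|\tilde\theta_t-\theta|\ge1\qquad P_\theta\text{-a.s.}$$

PROOF. Give $\theta$ the prior $\mathcal N(0,1)$, and fix $L>1$. The times $\tau_k=\inf\{t:1+I_t=L^k\}$ are finite by Theorem 1. Let $\mathcal F_k$ be the $\sigma$-field of the observations up to $\tau_k$. By (4), the law of $\theta$ given $\mathcal F_k$ is normal with variance $L^{-k}$; call its mean $\bar\theta_k$. Take conditional characteristic functions in
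$$\theta-\bar\theta_k=(\theta-\bar\theta_{k+1})+(\bar\theta_{k+1}-\bar\theta_k).$$
This shows that, given $\mathcal F_k$, the increment $\bar\theta_{k+1}-\bar\theta_k$ has law $\mathcal N(0,(1-1/L)L^{-k})$.

Put $r_k=(2L^{-k}\log k)^{1/2}$. The event
$$\big\{|\bar\theta_{k+1}-\tilde\theta_{\tau_k}|\ge(1-1/L)^{1/2}r_k\big\}\in\mathcal F_{k+1}$$
has probability at least $c/(k\sqrt{\log k})$ given $\mathcal F_k$. By Lévy's conditional Borel–Cantelli lemma, it occurs infinitely often. By the ordinary Borel–Cantelli lemma, $|\theta-\bar\theta_{k+1}|\le2L^{-1/2}r_k$ for all large $k$. Hence, almost surely,
$$\limsup_k|\tilde\theta_{\tau_k}-\theta|/r_k\ge(1-1/L)^{1/2}-2L^{-1/2}.$$
Finally $r_k^2\sim2\log\log I_{\tau_k}/I_{\tau_k}$. Let $L\to\infty$ along the integers and apply Fubini's theorem. $\square$

PROOF OF THEOREM 3. Suppose that $\limsup I_t/\log a_t\le C$. Then
$$\Big(\frac{I_t}{2\log\log I_t}\Big)^{1/2}\le\big(\sqrt{C/2}+o(1)\big)v_t.$$
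All statements about (12) now follow from Proposition 2, with $c(\theta)=\sqrt{2/C}$, by (11) for the MLE and by Proposition 3 for other estimators.

By (4), the relative entropy of $P_\theta$ with respect to $P_{\theta+2\delta_t}$ on $[0,t]$ is $2\delta_t^2\,\mathbf EI_t$. This is at most $1/2$ for small $c'$. By Pinsker's inequality the total variation distance is at most $1/2$. The events $\{|\tilde\theta_t-\vartheta|<\delta_t\}$ for the two values of $\vartheta$ are disjoint, so the two probabilities in (13) have sum at least $1/2$. $\square$

## APPENDIX

**A.1. Proof of Proposition 2(i).** Only the first coordinate matters, so let $d=1$. Let $\theta\ge1$, and put $\nu=1/H-1$ and $Y_t=1\vee X_t$. Then $b(X_t)=Y_t^{-\nu}$. Define
$$w_t(s)=\sup_{0\le u\le s}|B_t-B_{t-u}|,\qquad\zeta_t=\sup_{0\le s\le t}\big[(\theta s)^H-w_t(s)\big],\qquad\eta_t=\sup_{u\le t}X_u^-.$$

*Step 1: a pathwise lower bound.* Fix $s\le t$, and put $y=Y_t+w_t(s)$. The drift is positive, so $Y_u\le y$ on $[t-s,t]$. Therefore
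$$\theta sy^{-\nu}\le\theta\int_{t-s}^tb(X_u)\,du=X_t-X_{t-s}-(B_t-B_{t-s})\le y+\eta_t.$$
Since $1+\nu=1/H$, this gives $(\theta s)^H\le y+\eta_t$. Taking the supremum over $s$,
$$Y_t+\eta_t\ge\zeta_t.\tag{14}$$

*Step 2: negative moments of $\zeta_1$.* If $\zeta_1\le2^{-JH}$, then $2^{jH}w_1(2^{-j})\ge\theta^H-1$ for $1\le j\le J$. By time reversal,
$$\mathbf P[\zeta_1\le2^{-JH}]\le\mathbf P[\Sigma_J\ge J(\theta^H-1)],\qquad\Sigma_J=\sum_{j=1}^J2^{jH}\sup_{u\le2^{-j}}|B_u|.$$
By scaling, $\mathbf E\Sigma_J=C_1J$.

The variable $\Sigma_J$ is the supremum of the centered Gaussian variables $\sum_j\pm2^{jH}B_{u_j}$ over all signs and all $u_j\in[0,2^{-j}]$. With $\kappa=\min(H,1-H)$, the covariance formula gives $|\mathbf EB_uB_v|\le2u^{H+\kappa}v^{H-\kappa}$ for $u\le v$. These variables thus have variance at most $2\sum_{i,j}2^{-\kappa|i-j|}\le C_2J$. The constants $C_1,C_2$ depend only on $H$. For $\theta^H>1+C_1$, Borell's inequality yields
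$$\mathbf P[\zeta_1\le2^{-JH}]\le\exp\big(-J(\theta^H-1-C_1)^2/(2C_2)\big).$$

Set $\sigma_t=(1+t^H/\zeta_t)^2$; its law does not depend on $t$. By the last bound, we can choose $\theta_*\ge1$ so that $\mathbf E\sigma_1^{8/H}<\infty$ for all $\theta\ge\theta_*$. Fix such a $\theta$.

*Step 3: the term $\eta_t$ is negligible.* Suppose $X_v<0$, and let $u$ be the last zero of $X$ before $v$. Since $b=1$ on the negative half-line, $X_v^-\le|B_v-B_u|-(v-u)$.

Let $\gamma=H(1-H)/4$, and let $L_t$ be the Hölder constant of order $H-\gamma$ of $B$ on $[0,t]$. Then $\eta_t\le L_t^{1/(1-H+\gamma)}$, and $L_t$ has the law of $t^\gamma L_1$. Hence $\|\eta_t\|_p\le C_pt^{H/4}$ for all $t\ge1$ and $p<\infty$.

Put $\Theta_t=2+4\eta_t^2t^{-H}1_{\{t\ge1\}}$. As $\eta$ is increasing, summation over dyadic times shows that $\Theta=\sup_t\Theta_t$ has moments of all orders, and that $\Theta_t\to2$ almost surely.

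By (14), either $Y_t\ge\zeta_t/2$ or $2\eta_t>\zeta_t$. Since $Y_t\ge1$, in both cases $1/Y_t\le2/\zeta_t+(2\eta_t/\zeta_t)^2$. It follows that
$$1/Y_t\le\Theta_t\,t^{-H}\sigma_t,\qquad t>0,\tag{15}$$
the case $t<1$ being trivial.

*Step 4: domination of $Q$.* For $t/2\le s\le t$, let
$$U_t=t^{H-1}\sigma_t^\nu,\qquad D_{s,t}=t^{-1}\big(\sigma_s^{1/H}+\sigma_t^{1/H}\big)\Big(|B_t-B_s|+\int_s^tU_u\,du\Big).$$
By Step 2, $\|U_t\|_8\le Ct^{H-1}$ and $\|D_{s,t}\|_4\le Ct^{-1}(t-s)^H$.

We have $|b(X_t)-b(X_s)|\le\nu(Y_s\wedge Y_t)^{-1/H}|X_t-X_s|$. Together with (1) and (15), this gives
$$b(X_t)\le\Theta^\nu U_t,\qquad|b(X_t)-b(X_s)|\le C\Theta^{2/H}D_{s,t}.$$
Splitting the integral in (2) at $t/2$, we obtain
$$|Q_t|\le C\Theta^{2/H}t^{-1/2}\,\Xi_t,\tag{16}$$
where
$$\Xi_t=t^{1/2}\Big[t^{-\alpha}U_t+t^{-1}\int_0^{t/2}s^{-\alpha}U_s\,ds+\int_{t/2}^t\frac{D_{s,t}}{(t-s)^{1+\alpha}}\,ds\Big].$$
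For $t=1$, the two integrands have $L^4$ norms at most $Cs^{-1/2}$ and $C(1-s)^{-1/2}$. Thus $\|\Xi_1\|_4<\infty$. Moreover, $\Xi_t$ is the functional $\Xi_1$ evaluated at the rescaled path $(t^{-H}B_{ts})_{s\ge0}$.

*Step 5: conclusion.* By (16) and the Cauchy–Schwarz inequality, $\mathbf EQ_t^2\le C/t$. Also $\mathbf EI_1<\infty$ by (2), because $b$ is bounded and Lipschitz. Hence $\mathbf EI_t\le C\log t$ for $t\ge2$.

For the almost sure bound, choose a random $t_0$ such that $\Theta_t\le3$ for $t\ge t_0$. Repeat the derivation of (16) for $t\ge2t_0$, using $b\le1$ on the time interval $[0,t_0]$. This gives
$$|Q_t|\le Ct^{-1/2}\,\Xi_t+Ct_0^{1-\alpha}t^{-1},$$
with $C$ nonrandom. The last term is square integrable at infinity.

The stationary Gaussian process $e^{-Hu}B_{e^u}$ is ergodic, since its covariance tends to zero. Hence $(\Xi_{e^u})_{u\in\mathbb R}$ is stationary and ergodic. Birkhoff's theorem gives, almost surely,
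$$\limsup_{t\to\infty}\frac{I_t}{\log t}\le C\lim_{t\to\infty}\frac1{\log t}\int_1^t\Xi_s^2\,\frac{ds}s=C\,\mathbf E\,\Xi_1^2.\qquad\square$$
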